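\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hs}{{\mathfrak H}}

\title[On Safronov's sum rule]{On Safronov's sum rule and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Safronov's bound for the sum of imaginary
parts of square roots of eigenvalues of a half-line Schr\"odinger operator
with a complex potential. It uses only the sine transform, the
Gram--Schmidt process and Bessel's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Given a complex function $V\in L^1(\R_+)$, $\R_+=[0,\infty)$, consider the
operator
$$
H=-\frac{d^2}{dx^2}+V(x)
$$
defined on those $u\in W^{1,2}(\R_+)$ for which $u(0)=0$ and
$-u''+Vu\in L^2(\R_+)$. We write its eigenvalues in
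${\mathbb C}\setminus\R_+$ as $\lambda_j=k_j^2$, $\Im k_j>0$, and repeat
each of them according to its algebraic multiplicity. By a result of
Abramov, Aslanyan and Davies \cite{AAD},
\begin{equation}\label{disk}
|k_j|\leq \|V\|_1:=\int_0^\infty|V|\,dx .
\end{equation}

Sums of powers $\gamma\geq1$ of $|\lambda_j|$ or $|\Im\lambda_j|$ were
estimated in \cite{FLLS} and \cite{LS}. The exponent $1/2$ was reached by
Safronov \cite{S}, who proved that, for $0<p<1$,
\begin{equation}\label{saf}
\sum_j|\Im\sqrt{\lambda_j}|\leq
C(p)\Bigl(\|V\|_1^p\int_0^\infty x^p|V|\,dx+\|V\|_1\Bigr).
\end{equation}
His proof combines a trace formula for the perturbation determinant with
trace norm estimates of the Birman--Schwinger operator on the continuous
spectrum.

Later papers work with the Jost function. Korotyaev \cite{K} uses its
canonical factorization in the case $p=1$. Golinskii and Stepanenko
\cite{GS} treat a class of weights containing $x^p$, and theirs is the
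simplest earlier argument known to us. They estimate the Jost solution by
successive approximations, use the identification of eigenvalues and their
multiplicities with the zeros of the Jost function, map the half-plane onto
the disk, and apply Jensen's formula to a function that may be unbounded
near a boundary point.

We show that neither function theory nor the Jost solution nor a
determinant is needed. The proof also removes the last term of \eqref{saf}
and gives an explicit constant.

\begin{theorem}\label{main}
Suppose that $0<p<1$ and $\int_0^\infty(1+x^p)|V(x)|\,dx<\infty$. Then
$$
\sum_j|\Im\sqrt{\lambda_j}|\leq \frac9p\,
\Bigl(\int_0^\infty|V(x)|\,dx\Bigr)^p\int_0^\infty x^p|V(x)|\,dx .
$$
\end{theorem}

The idea is to take the square root $K$ of $H$ on a finite-dimensional
invariant subspace. In a suitable inner product, $(K+i)(K-i)^{-1}$ differs
from a contraction by a term whose diagonal entries are controlled by
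Bessel's inequality.

Reading off eigenvalues from an orthonormal triangular basis goes back to
Schur. We use this device in the way Hansmann \cite{H} does. Hansmann and
Katriel \cite{HK} applied it, in place of Jensen's formula, to zeros of
Cauchy transforms. A Cayley transform of $H$ itself appears in \cite{LS},
and the weight $x^p$ enters through $\sin^2t\leq|t|^p$, as in \cite{S}. Our
map $\Phi$ below is the standard first order form of the wave equation,
with the norm of $\dot W^{1/2,2}\times\dot W^{-1/2,2}$. What we add is the
observation that this form makes Schur's argument apply to
$\sqrt{\lambda_j}$. No result of the cited papers is used in the proof.

\section{Proof of Theorem~\ref{main}}

{\it 1.} We begin with a normalization and some notation. An eigenfunction
with eigenvalue $k^2$, $\Im k>0$, is bounded and satisfies
$$
u(x)=\int_0^\infty\frac{e^{ik|x-y|}-e^{ik(x+y)}}{2ik}\,V(y)u(y)\,dy .
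$$
Hence $\sup|u|\leq|k|^{-1}\|V\|_1\sup|u|$, which is \eqref{disk}.
Replacing $V(x)$ by $t^2V(tx)$ multiplies $\|V\|_1$ and both sides of the
inequality in the theorem by $t$. Since the case $V=0$ is trivial, we may
assume that
$$
\|V\|_1=1/2,\qquad\text{and therefore}\qquad |k_j|\leq1/2 .
$$

Put $\|f\|_V^2=\int_0^\infty|V||f|^2dx$. For $f$ in $L^1(\R_+)$ or
$L^2(\R_+)$, let $\widehat f(\xi)=\int_0^\infty f(x)\sin(\xi x)\,dx$ be
the sine transform, regarded as an odd function of $\xi\in\R$. The symbols
$\langle\cdot,\cdot\rangle$ (linear in the first argument) and $\|\cdot\|$
refer to the space
$$
\Hs=L^2\Bigl(\R,\frac{d\xi}{\pi|\xi|}\Bigr).
$$
Since $\sin^2t\leq|t|^p$, the functions $s_x(\xi)=\sin(\xi x)/(\xi-i)$
satisfy
\begin{equation}\label{s}
\|s_x\|^2\leq\frac{2x^p}\pi\int_0^\infty\frac{\xi^{p-1}\,d\xi}{1+\xi^2}
=\frac{x^p}{\sin(\pi p/2)}\leq\frac{x^p}p .
\end{equation}
In particular $\int_0^\infty|V(y)|\,\|s_y\|\,dy<\infty$, so that for every
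bounded $u$
\begin{equation}\label{Vu}
\frac{\widehat{Vu}}{\xi-i}=\int_0^\infty V(y)u(y)\,s_y\,dy\ \in\ \Hs .
\end{equation}

\medskip

{\it 2.} Let $E$ be the sum of finitely many root subspaces of $H$, and
let $k_1^2,\dots,k_n^2$ be the eigenvalues of the matrix $H|_E$. This
matrix has a square root $K:E\to E$ with eigenvalues $k_1,\dots,k_n$. (On
a root subspace, where $H=k^2+N$ with $N$ nilpotent, take the terminating
binomial series for $k(1+N/k^2)^{1/2}$.) For $u\in E$ define
$$
\Phi u=\xi\,\widehat u+\widehat{Ku}.
$$
The sine transform of the equation $K^2u=-u''+Vu$, $u(0)=0$, is
$\widehat{K^2u}=\xi^2\widehat u+\widehat{Vu}$. In other words,
\begin{equation}\label{first}
\Phi Ku=\xi\,\Phi u+\widehat{Vu}.
\end{equation}
The even part of $\Phi u$ is $\xi\widehat u$, so the inversion formula for
the sine transform reads
\begin{equation}\label{inv}
u(x)=\frac1\pi\int_\R\frac{\sin(\xi x)}{\xi}\,\Phi u(\xi)\,d\xi .
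\end{equation}
The integral converges absolutely, because $\Phi u\in L^2(\R,d\xi)$. We
see that $\Phi$ is injective.

Choose a basis $e_1,\dots,e_n$ of $E$ in which $K$ is triangular, that is,
$(K-k_j)e_j\in\operatorname{span}\{e_1,\dots,e_{j-1}\}$. By \eqref{first},
$$
\Phi e_j=\frac{\Phi(K-k_j)e_j-\widehat{Ve_j}}{\xi-k_j}.
$$
Since $k_j$ is not real, \eqref{Vu} and induction on $j$ show that
$\Phi e_j\in\Hs$. The Gram--Schmidt process preserves triangularity, so we
may assume that {\it the functions $\phi_j=\Phi e_j$ are orthonormal in
$\Hs$}.

\medskip

{\it 3.} Set $u_j=(K-i)^{-1}e_j$. Triangularity gives
$\langle\Phi u_j,\phi_j\rangle=(k_j-i)^{-1}$, while \eqref{first} gives
\begin{equation}\label{key}
\Phi u_j=\frac{\phi_j}{\xi-i}-\frac{\widehat{Vu_j}}{\xi-i}.
\end{equation}
We use this identity twice. The results are expressed through the
functions
$$
f_j(x)=\langle\phi_j,\operatorname{sgn}(\xi)\,\overline{s_x}\rangle,
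\qquad g_j(x)=\langle s_x,\phi_j\rangle .
$$

First, substitute \eqref{key} into \eqref{inv}. The even part of
$1/(\xi(\xi-i))$ is $1/(\xi^2+1)$, and therefore
$$
|u_j(x)-f_j(x)|=\frac1\pi\Bigl|\int_\R
\frac{\sin(\xi x)\,\widehat{Vu_j}(\xi)}{\xi^2+1}\,d\xi\Bigr|
\leq\int_0^\infty|Vu_j|\,dy\leq\|1\|_V\|u_j\|_V .
$$
As $\|1\|_V^2=1/2$, we get $\|u_j-f_j\|_V\leq\frac12\|u_j\|_V<\infty$.
Thus $\|u_j\|_V\leq2\|f_j\|_V$.

Second, take the inner product of \eqref{key} with $\phi_j$. In view of
\eqref{Vu},
$$
\frac{k_j+i}{k_j-i}=1+2i\langle\Phi u_j,\phi_j\rangle
=\Bigl\langle\frac{\xi+i}{\xi-i}\,\phi_j,\phi_j\Bigr\rangle
-2i\int_0^\infty Vu_j\,g_j\,dy .
$$
The first term on the right has modulus at most $1$. Consequently,
$$
\Bigl|\frac{k_j+i}{k_j-i}\Bigr|-1\leq2\|u_j\|_V\|g_j\|_V
\leq2\|f_j\|_V^2+2\|g_j\|_V^2 .
$$
Because $|k_j\pm i|\leq3/2$, the left hand side is
$$
\frac{4\,\Im k_j}{|k_j-i|\,\bigl(|k_j+i|+|k_j-i|\bigr)}\geq\frac89\,\Im k_j .
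$$

Now sum over $j$. By Bessel's inequality, neither $\sum_j|f_j(x)|^2$ nor
$\sum_j|g_j(x)|^2$ exceeds $\|s_x\|^2$. Hence
\begin{equation}\label{final}
\sum_{j=1}^n\Im k_j\leq\frac92\int_0^\infty|V(x)|\,\|s_x\|^2\,dx
\leq\frac9{2p}\int_0^\infty x^p|V(x)|\,dx .
\end{equation}
Since $1/2\leq\|V\|_1^p$ and $E$ was arbitrary, the theorem follows.
\hfill$\Box$

\bigskip

\noindent{\it Remark.} The weight $x^p$ was used only through \eqref{s}.
The inequality $\sin^2t\leq\min(1,|t|)$ gives instead
$$
\|s_x\|^2\leq\frac2\pi\Bigl(x\arctan\frac1x+\frac12\log(1+x^2)\Bigr)
\leq\frac2\pi\bigl(1+\log(1+x)\bigr).
$$
Thus the same proof shows, after scaling back, that for all
$V\in L^1(\R_+)$
$$
\sum_j|\Im\sqrt{\lambda_j}|\leq
3\int_0^\infty|V(x)|\,\bigl(1+\log(1+2\|V\|_1x)\bigr)\,dx .
$$
For compactly supported potentials a bound of this order was found in
\cite{GS}. It is also shown there that the logarithm cannot be omitted.

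\end{document}
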